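\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\gv}{\mathrm{gv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{Finite symmetries of manifolds with positive simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

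\begin{document}

\begin{abstract}
We construct a closed smooth $8$-manifold with positive simplicial volume on which every finite cyclic group acts smoothly and effectively. Thus positive simplicial volume implies no Hurwitz-type bound, and the Gromov--Yano theorem on circle actions has no analogue for large finite groups. The main tool is a Rokhlin property for the integral group ring of a certain finitely presented group, which allows us to split off and cancel copies of $S^4\times S^4$ equivariantly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main theorem}

Hurwitz's theorem bounds the order of a finite group acting effectively on a closed hyperbolic surface by a multiple of its simplicial volume. In every dimension, positivity of the simplicial volume $\|M\|$ excludes continuous symmetry: by Gromov \cite{Gro} and Yano \cite{Yano}, a closed manifold with a nontrivial smooth circle action has $\|M\|=0$. This paper settles the question of whether it also excludes arbitrarily large finite symmetry. It does not, even if the bound is allowed to depend on $M$ in an arbitrary way.

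\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
There is a closed connected oriented smooth $8$-manifold $M$ with $\|M\|>0$ on which $\Z/m$ acts smoothly and effectively for every $m\geq 2$.
\end{thm}

Since $\|M\times M'\|\geq\|M\|\cdot\|M'\|$, products with hyperbolic manifolds and powers of $M$ give the following.

\begin{cor}
Theorem~\ref{thm:intro} also holds in every dimension $d\geq10$. For every $k$, there is a closed $8k$-manifold with positive simplicial volume on which every finite abelian group with $k$ generators acts effectively.
\end{cor}

In particular, $M$ has positive minimal volume and every Riemannian metric on $M$ has a finite isometry group, but the orders of these groups are unbounded.

\subsection{Hurwitz-type bounds}

The general problem is to decide which closed manifolds admit a bound on the order of their finite symmetry groups. Such manifolds are called \emph{almost asymmetric}; see \cite[\S8]{Mun2} and the introduction of \cite{vL}.

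\subsubsection{Known bounds}
By geometrization, a closed $3$-manifold with no circle action is almost asymmetric (see \cite[\S1.2]{Mun1}), so Theorem~\ref{thm:intro} has no analogue in dimension at most $3$. Farb--Weinberger \cite[Conjecture 1.6]{FW} conjectured a strong bound for a large class of aspherical manifolds, and proved it for locally symmetric ones. Daura Serrano \cite{DS} treats aspherical manifolds for which the finite subgroups of $\mathrm{Out}(\pi_1)$ have bounded order. For an arbitrary manifold with no $C^2$ circle action, van Limbeek \cite[Theorem 1.2]{vL} bounds the order of the isometry group in terms of bounds on Ricci curvature, diameter and injectivity radius. Theorem~\ref{thm:intro} shows that positive simplicial volume cannot replace these geometric bounds.

\subsubsection{Known examples}
The closest earlier results are examples with arbitrarily large finite symmetry and no circle action. They include the aspherical manifolds of Cappell--Weinberger--Yan \cite{CWY} (see \cite[Remark 1.3]{vL}), as well as the exotic tori and simply connected $4$-manifolds discussed in \cite[\S1.4]{Mun1}. The first of these cover themselves nontrivially and the others have amenable fundamental group, so all have simplicial volume $0$.

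\subsection{A Rokhlin property for integral group rings}

Here is the plan of the proof. Start with the rotation action on $S^2\times F$, where $F$ is a $6$-manifold with $\|F\|>0$. In $S^2/(\Z/m)$, add handles between the two cone points, so that the resulting orbifold carries a flat circle bundle whose Euler number is a fixed nonzero multiple of $1/m$. The branched covers, multiplied by $F$, then all represent the same class of positive simplicial norm. Their complexity grows with $m$, but after equivariant surgery they differ only by summands $S^4\times S^4$.

The difficulty is to remove all but boundedly many of these summands equivariantly, and then to identify what is left. We choose the fundamental group so that both steps are possible.

\begin{thm}[Theorem~\ref{thm:rokhlin}]
Let $\Pi$ be the finitely presented group of \S\ref{ss:space}, with its action of $\Z/m$. Up to errors which are arbitrarily small in the norm of \S\ref{ss:norm}, the ring $\Z\Pi$ contains a central self-adjoint idempotent whose $m$ translates are orthogonal, and whose translates sum to a unit for the kernel of $\Z\Pi\to\Z[\Pi^{\mathrm{ab}}]$.
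\end{thm}

The idempotents convert a non-equivariant splitting into an equivariant one, and they interpolate between two splittings in small steps. All errors are absorbed by a bounded number of copies of $S^4\times S^4$ on which a circle acts.

Several ingredients come from earlier work. Approximately central Rokhlin projections, and their use to make constructions equivariant, are standard in operator algebras \cite{Con}, \cite{Izu}; what is needed here is a version over $\Z$. Central sequences supported near a fixed point of a Thompson-like group appear in \cite{Jol}. Modifying a manifold along an acyclic map is due to Hausmann--Vogel \cite{HV}. Roots of central elements in the lift of Thompson's group $T$ appear in \cite{BHM}, and Heuer--L\"oh \cite{HL} used $T$ to produce manifolds with prescribed simplicial volume.

\subsection{Outline of the paper}
In \S\ref{sec:space} we construct $\Pi$, a space with this fundamental group, and a bounded class on it. In \S\ref{sec:rokhlin} we prove the Rokhlin property. In \S\ref{sec:surgery} we deduce a cancellation theorem and an equivariant splitting theorem, and in \S\ref{sec:actions} we construct $M$ and the actions.

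\subsection{Notation and conventions}
Modules are right modules. Group rings carry the involution $g^*=g^{-1}$, and $\tau$ denotes the coefficient of the identity. For a finite group $A$, we put $\varepsilon_A=|A|^{-1}\sum_{g\in A}g$. A group is \emph{superperfect} if $H_1=H_2=0$. A space is of \emph{finite type} if it is homotopy equivalent to a CW complex with finitely many cells in each dimension, and gluings of such spaces are homotopy pushouts. Manifolds are smooth and oriented, and framings are stable.

\section{The model space}\label{sec:space}

In this section we build the space over which all surgery will be done.

\subsection{Roots in Thompson's group}

Let $T$ be Thompson's group of dyadic piecewise linear homeomorphisms of $\R/\Z$. It is finitely presented and simple. Its universal central extension $\wh T$ is finitely presented and superperfect, with center $H_2(T)$. By Ghys--Sergiescu \cite{GS}, we have $H_2(T)\cong\Z^2$, and the Euler class $\eu$ and the discrete Godbillon--Vey class $\gv$ are integral classes forming a basis of $H^2(T;\Q)$.

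\begin{lemma}\label{lem:roots}
There is $\omega\in H_2(T)\subset\wh T$ with $\eu(\omega)\neq0$ which has an $m$th root $\omega_m\in\wh T$ for every $m\geq1$.
\end{lemma}

\begin{proof}
The map $\phi=(\eu,\gv)\colon H_2(T)\to\Z^2$ is injective, with image of some finite index $d$. Put $\omega=\phi^{-1}(d,0)$.

Let $\rho\in T$ be the conjugate of the unit translation of $\R/m\Z$ by a dyadic piecewise linear homeomorphism $\R/m\Z\to\R/\Z$. The cocycle defining $\gv$ is a sum over break points of an expression in the binary logarithms of the slopes. The same formula defines a cocycle on the groupoid of dyadic piecewise linear maps between these two circles, and it vanishes on translations. Hence $\gv$ restricts to $0$ in $H^2(\ip\rho;\Z)=\Z/m$, whereas $\eu$ restricts to $1$. So a lift $\wh\rho\in\wh T$ satisfies $\phi(\wh\rho^{\,m})=(1,0)+mu$ for some $u\in\Z^2$. Take $\omega_m=\wh\rho^{\,d}\,\phi^{-1}(du)^{-1}$.
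\end{proof}

\subsection{The Brin--Thompson group}\label{ss:brin}

Let $C=\{0,1\}^{\mathbf N}$, and let $2V$ be Brin's group of homeomorphisms of $C\times C$ given piecewise by prefix replacements in both coordinates. It contains every finite group and has solvable word problem. It is simple \cite{Brin}, of type $F_\infty$ \cite{FMWZ}, and acyclic \cite{Li} (see also \cite{PW}). For a nonempty clopen set $U\subset C$, let $\cV(U)\cong2V$ be the subgroup supported on $U\times C$. Put $\cV=\cV(1C)$ and $\cV'=\cV(01C)$, and fix an involution $y\in\cV$.

Let $t\in2V$ act on the first coordinate by
\[
00\mapsto000,\qquad010\mapsto001,\qquad011\mapsto01,\qquad1\mapsto1.
\]
Let $L_0$ be the union of the $\cV(U)$ with $000\cdots\notin U$, and let $L_0^-\subset L_0$ be the subgroup supported on $0C\times C$. Both groups are simple and acyclic. The groups $L=L_0\rtimes\ip t$ and $L^-=L_0^-\rtimes\ip t$ are ascending HNN extensions of $2V$, so they are of type $F_\infty$. The group $L$ contains $\cV\times L^-$ and is generated by $t$ and $\cV(C\smallsetminus00C)$. Any finite subset of $L_0$ can be conjugated in $L_0$ so as to be supported in a given nonempty open set.

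For each $m\geq1$, choose an element of Thompson's group $V$ generating a free action of $\Z/m$ on $C$, with a clopen fundamental domain $C_m$. Let $\sigma=\sigma_m\in2V$ act by this element on the second coordinate of $0C\times C$, and trivially on $1C\times C$. Put $\Lambda=\Lambda_m=\ip\sigma$. Then $\Lambda$ normalizes $L_0$ and $L_0^-$, and it commutes with $t$ and $\cV$.

\begin{lemma}\label{lem:G}
There is a finitely presented superperfect group $G\supset\cV$, normally generated by any nontrivial element of $\cV$, in which every isomorphism between finite subgroups of $\cV$ is induced by conjugation.
\end{lemma}

\begin{proof}
Adjoin to $\cV$ a stable letter for each such isomorphism. The result is recursively presented, so it embeds in a finitely presented group \cite{Hig}, and hence in a finitely presented acyclic group $G_1$ \cite{BDM}. By the Adian--Rabin construction \cite[Lemma 3.6]{Mil}, $G_1$ embeds in a finitely presented group $G_2$ which is the normal closure of $y$. This group is perfect because $\cV$ is. Let $G$ be its universal central extension. The acyclic subgroup $G_1$ lifts to $G$. The normal closure of $y$ in $G$ surjects onto $G_2$, so the quotient by it is abelian, hence trivial. Finally, $\cV$ is simple.
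\end{proof}

\subsection{The space $\cY$}\label{ss:space}

Suppose that $Y$ is acyclic of finite type and that $\pi_1Y$ maps to a finitely presented superperfect group $\Gamma$. Then $Y$ lies in an acyclic space of finite type with fundamental group $\Gamma$. Indeed, after attaching finitely many $1$- and $2$-cells to obtain $\Gamma$, the reduced homology is a finitely generated free group in degree $2$. It is spherical since $H_2(\Gamma)=0$, and we attach $3$-cells along a basis. In this way, choose acyclic spaces $Y_T$ and $Y_G\supset B\cV$ of finite type with fundamental groups $\wh T$ and $G$.

Let $\Sigma$ be a hyperbolic integral homology $3$-sphere and let $\Sigma^\circ$ be the complement of an open ball. Frame $F_0=\Sigma\times\Sigma$. By framed surgery on the inclusion $F_0\to F_0\times S^1$, we obtain a closed framed $6$-manifold $F$ with a $3$-connected map $F\to F_0\times S^1$. The subspace $(\Sigma^\circ\vee\Sigma^\circ)\times S^1$ has the homotopy type of a $3$-complex, so its inclusion lifts to $F$ up to homotopy. Put
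\[
Y_1=\Sigma^\circ\vee\Sigma^\circ\vee Y_T .
\]
The lift gives a map $Y_1\times S^1\to F\times Y_T$ which is surjective on $\pi_1$.

Let $\ip y$ exchange the factors of $Y_1\times Y_1$. Glue the Borel construction to $Y_G$ along the section given by the base point:
\[
Y_2=(Y_1\times Y_1)_{h\ip y}\cup_{B\ip y}Y_G,\qquad K=\pi_1Y_2=(\pi_1Y_1\wr\ip y)*_{\ip y}G .
\]
Both $Y_1$ and $Y_2$ are acyclic. Since $\pi_1Y_1$ is perfect, $K$ is normally generated by $y$. Finally, set
\[
\cY=(F\times Y_T)\ \cup_{Y_1\times S^1}\ (Y_2\times BL^-)\ \cup_{B\cV\times BL^-}\ BL,\qquad\Pi=\pi_1\cY .
\]
Here $Y_1\to Y_2$ is the first factor, $S^1\to BL^-$ factors through $B\ip t$ and represents $t$, and the classifying spaces are functorial. The group $\Pi$ is a quotient of $(K\times L^-)*_{\cV\times L^-}L$. It has a retraction onto $\ip t$ which kills $K$ and $L_0$. Let $\Pi_0$ be the kernel, and put
\[
J=\ker(\Z\Pi\to\Z[t^{\pm1}]).
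\]

\begin{prop}\label{prop:Y}
The space $\cY$ is of finite type, and the following hold.
\begin{enumerate}
\item The map $F\to\cY$ induces an isomorphism on the homology of the infinite cyclic covers.
\item The group $\Pi_0$ is perfect, and $J$ is generated by $1-y$ as a two-sided ideal.
\item Each $\Lambda_m$ acts on $\cY$, fixing $F\times Y_T$ pointwise and acting on $L$ by conjugation.
\end{enumerate}
\end{prop}

\begin{proof}
All five pieces are of finite type. The infinite cyclic covers of the last four are homotopy equivalent to $Y_1$, $Y_2\times BL_0^-$, $B\cV\times BL_0^-$ and $BL_0$. These are acyclic, which gives (1). The group $\Pi_0$ is the normal closure of the perfect groups $K$ and $L_0$, each of which is normally generated by $y$; this gives (2). For (3), let $\Lambda_m$ act on $BL$ and $BL^-$ by conjugation and trivially on all other factors.
\end{proof}

\subsection{A bounded class}

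Let $\Delta=\pi_1F_0\times T$, and let $\vol\in H^6(\pi_1F_0;\R)$ be the product of the two hyperbolic volume classes. The class $\vol\times\eu\in H^8(\Delta;\R)$ is bounded. We extend it by integrating over a probability space, as is usual in measured group theory (compare \cite{MS}).

\begin{prop}\label{prop:class}
There are a group $\cG$, a bounded class $\kappa\in H^8(\cG;\R)$ and a homomorphism $\theta\colon\Pi\to\cG$ with the following property. On $\pi_1(F\times Y_T)=\pi_1F_0\times\ip t\times\wh T$, the map $\theta$ factors through $\Delta\times\ip t$, and $\kappa$ pulls back there to $\frac12\vol\times\eu$.
\end{prop}

\begin{proof}
The group $\Gamma=(G\times L^-)*_{\cV\times L^-}L$ acts on the probability space $\Xi=[0,1]^{\Gamma/L^-}$. The set $\Xi_0=\{x:x(L^-)<x(yL^-)\}$ is $L^-$-invariant, and $\Xi=\Xi_0\sqcup y\Xi_0$ up to a null set. Let $S(\Xi,\Delta)$ be the group of measurable maps with finite image, modulo null sets, and put $\cG=S(\Xi,\Delta)\rtimes\Gamma$.

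Send $\delta\in\Delta$ to the map equal to $\delta$ on $\Xi_0$ and to $1$ elsewhere. This copy of $\Delta$ commutes with $L^-$ and with its own $y$-conjugate. Together with $\Gamma\subset\cG$, it therefore defines compatible homomorphisms on the fundamental groups of all pieces of $\cY$, and hence defines $\theta$.

Represent $\vol\times\eu$ by a bounded alternating homogeneous cocycle $c$. Then
\[
\big((f_0,\gamma_0),\dots,(f_8,\gamma_8)\big)\mapsto\int_\Xi c(f_0(x),\dots,f_8(x))\,dx
\]
is a bounded homogeneous cocycle on $\cG$. It restricts to $\frac12c$ on $\Delta\times\ip t$.
\end{proof}

The map $\theta$ also shows that $L$ and $G$ embed in $\Pi$.

\section{Rokhlin elements}\label{sec:rokhlin}

An integral group ring has no nontrivial idempotents. In this section we construct approximate ones in $\Z\Pi$, by gluing idempotents which exist after inverting $2$ to idempotents which exist after inverting $3$. Throughout, $\{p,q\}=\{2,3\}$. We write $R_m=\Z[\Pi\rtimes\Lambda_m]$ and $N=\sum_{\lambda\in\Lambda_m}\lambda$.

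\subsection{A norm}\label{ss:norm}

Call an idempotent \emph{$p$-standard} if it has augmentation $0$ and lies in $\Z[1/p]A$ for a finite elementary abelian $p$-subgroup $A\subset L_0$. It is then a sum of primitive idempotents $\varepsilon_D-\varepsilon_A$ with $[A:D]=p$, so it is self-adjoint.

By Lemma~\ref{lem:G}, for $A\subset\cV$ the module $(\varepsilon_D-\varepsilon_A)\Z[1/p]G$ depends up to isomorphism only on $|D|=p^k$. Call it $P_p(p^{-k})$. Exactly $p$ hyperplanes of $A\times\Z/p$ meet $A$ in $D$, so $P_p(p^{-k})\cong P_p(p^{-k-1})^{\oplus p}$. We may thus define projective modules $P_p(x)$ for all $x\in\Z[1/p]_{\geq0}$, with $P_p(x+x')\cong P_p(x)\oplus P_p(x')$. We keep this notation after extension of scalars. Every finite subgroup of $L_0$ is conjugate into $\cV$, so every $p$-standard $e$ satisfies
\begin{equation}\label{eq:standard}
e\,\Z[1/p]\Pi\cong P_p\Big(\frac p{p-1}\tau(e)\Big).
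\end{equation}

For a matrix $E$ over $\Z[1/p]\Pi$ or $R_m[1/p]$, let $\|E\|_p\in[0,\infty]$ be the infimum of those $x$ for which the corresponding map of free modules factors through $P_p(x)$. For an integral matrix, put $\|E\|=\max(\|E\|_2,\|E\|_3)$. Then
\[
\|E+E'\|\leq\|E\|+\|E'\|,\qquad\|uEv\|\leq\|E\|,\qquad\|E^*\|=\|E\|=\|\sigma E\sigma^{-1}\|
\]
for matrices of compatible sizes, and likewise for $\|\cdot\|_p$. In particular, the norm of a matrix is at most the sum of the norms of its entries.

Let $\epsilon_p=1-\varepsilon_A$ for a subgroup $A\subset\cV$ of order $p$. By Lemma~\ref{lem:G}, $\epsilon_p$ generates the augmentation ideal of $\Z[1/p]G$. Let $x$ lie in this ideal, and write $x=\sum_{i=1}^{c(x)}x_i\epsilon_px_i'$. If $f$ is \emph{any} idempotent in the $\Z[1/p]$-group ring of an elementary abelian $p$-subgroup of $L_0^-$, then $f$ commutes with $G$ and $\epsilon_pf$ is $p$-standard. Hence
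\begin{equation}\label{eq:product}
\|xf\|_p\leq c(x)\,\tau(f).
\end{equation}

The next lemma explains why small errors can be absorbed.

\begin{lemma}\label{lem:absorb}
If $E$ is a matrix over $R_m$ with $\|E\|<1/(2m)$, then $E=v_2Nw_2+v_3Nw_3$ for some columns $v_p$ and rows $w_p$ over $R_m$.
\end{lemma}

\begin{proof}
Take an elementary abelian $p$-group supported in $001C\times C_m$, and let $A$ be the direct product of its $\Lambda$-conjugates. As the rank grows, the proportion of hyperplanes of $A$ with trivial stabilizer in $\Lambda$ tends to $1$. Summing $\varepsilon_D-\varepsilon_A$ over representatives of the free orbits gives a $p$-standard $e$ with orthogonal $\Lambda$-conjugates and $\tau(e)\geq1/(2m)$. Then $e=eNe$, and $E$ factors through $eR_m[1/p]$ by \eqref{eq:standard}. Clearing denominators, $p^kE$ has the form $vNw$ over $R_m$ for large $k$. Now write $1$ as an integral combination of $2^k$ and $3^k$.
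\end{proof}

We also need to compare the two primes. For $x\in\Z[1/6]\Pi$, put $|x|=\lim_k\|6^kx\|$.

\begin{lemma}\label{lem:compare}
There is a constant $c$ with the following property. Let $e\in\Z[1/p]\cV$ be $p$-standard, and let $f$ be an idempotent in the $\Z[1/q]$-group ring of an elementary abelian $q$-subgroup of $\cV'$. Then $|e|\leq c\tau(e)$ and $|ef|\leq c\tau(f)$. The same holds with $\cV$ and $\cV'$ exchanged.
\end{lemma}

\begin{proof}
The last claim follows from the others, as an element of $L_0$ exchanges $\cV$ and $\cV'$. We work over $\Z[1/6]$ and write $\lesssim$ for ``is isomorphic to a direct summand of''. Since $\epsilon_p$ lies in the ideal generated by $\epsilon_q$, there is an integer $c_1$ with $P_p(2)\lesssim P_q(c_1)$ over $\Z[1/6]G$, for both orderings of $p,q$. As $e$ factors through $P_p(2)$, the argument for \eqref{eq:product} shows that $ef$ factors through $P_q(c_1\tau(f))$.

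In view of this and \eqref{eq:standard}, it suffices to prove, for both orderings and all $k\geq1$, that $P_q(q^{-k})\lesssim P_p(x)$ over $\Z[1/6]\Pi$ for some $x\leq6c_1q^{-k}$. Embed $A\rtimes\GL(A)$ in $\cV'$, where $A=(\Z/q)^k$. Let $f'\neq\varepsilon_A$ be a primitive idempotent of $\Z[1/q]A$. Then $\tau(f')\geq q^{-k}$, and $f'$ has at least $q^{k-1}$ orthogonal conjugates under $\GL(A)$. Choose $j$ with $p^j\leq q^{k-1}<p^{j+1}$, and put $P'=f'\Z[1/6]\cV'$. Inducing external products from $G\times\cV'$ to $\Pi$, we find
\[
P_q(q^{-k})\lesssim P_q(1)\boxtimes P'\lesssim P_p(c_1)\boxtimes P'\cong P_p(c_1p^{-j})\boxtimes(P')^{\oplus p^j}\lesssim P_p(c_1p^{-j}).\qedhere
\]
\end{proof}

\subsection{Integral almost projections}

\begin{prop}\label{prop:b}
For every $\delta>0$ there is a self-adjoint $b\in\Z L_0$ of augmentation $0$ such that
\begin{enumerate}
\item $\|b^2-b\|<\delta$;
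\item for $p=2,3$ there are a $p$-standard $e_p$ and $v_p,w_p\in\Z[1/p]L_0$ with
\[
|\tau(e_p)-\tfrac12|<\delta,\qquad\|b-v_pe_pw_p\|_p<\delta,\qquad\|1-v_pw_p\|_p<\delta.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be a large even integer. We will make all errors $O(1/n)$, with absolute implied constants.

Choose elementary abelian $p$-groups $A_p$ of large rank, with $A_2\rtimes\GL(A_2)\subset\cV$ and $A_3\rtimes\GL(A_3)\subset\cV'$. The primitive idempotents of $\Z[1/p]A_p$ other than $\varepsilon_{A_p}$ are conjugate under $\GL(A_p)$. Collect them into $n$ sets of equal size, discarding fewer than $n$. This gives non-unital $*$-homomorphisms $\iota_p\colon M_n(\Z)\to\Z[1/p]L_0$ with commuting images, sending diagonal matrix units to $p$-standard idempotents. We take the ranks so large that $u_p=\iota_p(1)$ satisfies $\tau(1-u_p)<1/n$. Let
\[
\iota=\iota_2\otimes\iota_3\colon M_{n^2}(\Z)\to\Z[1/6]L_0 .
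\]
Let $D\in M_n(\Z)$ be a diagonal idempotent of rank $n/2$, and put $e_p=\iota_p(D)$.

By Lemma~\ref{lem:compare}, we may fix $k$ so large that $p^k\iota_p$ is integral for both $p$, and the elements
\begin{equation}\label{eq:small}
6^k(1-u_3)e_2,\qquad6^k(1-u_2)e_3,\qquad6^k\iota(B)\quad(B\in M_{n^2}(\Z),\ \operatorname{rank}B\leq2)
\end{equation}
have norm $O(1/n)$. One $k$ serves for all $B$, because $B$ is a sum of two products $B'E_{11}B''$, where $B',B''$ are integral and $E_{11}$ is the first matrix unit.

We next interpolate between $D\otimes1$ and $1\otimes D$. These diagonal matrices agree except on the planes spanned by $x\otimes x'$ and $x'\otimes x$, for basis vectors with $Dx=x$ and $Dx'=0$. On such a plane they are $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$. Enumerate the planes. For the $i$th, choose positive integers $\beta_i$ and then $\alpha_i$ with
\[
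\beta_i\equiv0\ (3^kd_1\cdots d_{i-1}),\quad\beta_i\equiv1\ (2^k),\qquad\alpha_i\equiv1\ (\beta_i),\quad\alpha_i\equiv0\ (2^k),
\]
where $d_j=\alpha_j^2+\beta_j^2$. The $d_i$ are pairwise coprime, and $d_i$ is prime to $6\alpha_i$. Let $O$ act by $\left(\begin{smallmatrix}\alpha_i&-\beta_i\\\beta_i&\alpha_i\end{smallmatrix}\right)$ on the $i$th plane and fix the other basis vectors. Define $O_0$ in the same way using $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
\[
O\equiv1\ (3^k),\qquad O\equiv O_0\ (2^k),\qquad O_0(D\otimes1)O_0^{-1}=1\otimes D .
\]
The matrix $Q=O(D\otimes1)O^{-1}$ is a symmetric rational idempotent. On the $i$th plane, $d_iQ=\xi_i\xi_i^{\mathsf T}$ with $\xi_i=(\alpha_i,\beta_i)^{\mathsf T}$. On the same plane, $d_iO^{-1}\equiv\eta_i\xi_i^{\mathsf T}$ modulo $d_i$, where $\eta_i\equiv(1,-\beta_i/\alpha_i)^{\mathsf T}$.

Because the $d_i$ are coprime, all these denominators can be removed by a change of rank one. Put $d=\prod d_i$. Choose $\xi,\eta\in\Z^{n^2}$ and $\gamma\in6^k\Z$ with $\xi\equiv\xi_i$, $\eta\equiv\eta_i$ and $\gamma\equiv d/d_i$ modulo $d_i$ for all $i$. Then
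\[
Q'=Q-\frac\gamma d\xi\xi^{\mathsf T},\qquad O'=O^{-1}-\frac\gamma d\eta\xi^{\mathsf T}
\]
are integral and are congruent to $Q$ and $O^{-1}$ modulo $6^k$. So
\begin{equation}\label{eq:rank}
(Q')^2-Q',\qquad Q'-O(D\otimes1)O',\qquad1-OO'
\end{equation}
are integral matrices of rank at most $2$ which are divisible by $6^k$.

Choose $c_2\in2^k\Z$ and $c_3\in3^k\Z$ with $c_2+c_3=1$, and define
\[
b=\iota(Q')+c_2(1-u_3)e_2+c_3(1-u_2)e_3 .
\]
This element is self-adjoint of augmentation $0$. Since $Q'\equiv D\otimes1$ modulo $3^k$, the difference
\[
b-e_2=\iota(Q'-D\otimes1)-c_3(1-u_3)e_2+c_3(1-u_2)e_3
\]
lies in $\Z[1/2]L_0$. Similarly $b-e_3\in\Z[1/3]L_0$, so $b\in\Z L_0$. The three summands of $b$ annihilate each other and $6^k$ divides $c_p^2-c_p$. Hence (1) follows from \eqref{eq:small} and \eqref{eq:rank}.

Put $v_2=1+\iota(O-1)$ and $w_2=1+\iota(O'-1)$, which lie in $\Z[1/2]L_0$. Then $1-v_2w_2=\iota(1-OO')$ and
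\[
b-v_2e_2w_2=\iota\big(Q'-O(D\otimes1)O'\big)-c_3(1-u_3)e_2+c_3(1-u_2)e_3 .
\]
Multiplication by $2^k$ does not change $\|\cdot\|_2$, so (2) holds for $p=2$. For $p=3$, argue in the same way with $v_3=1+\iota(OO_0^{-1}-1)$ and $w_3=1+\iota(O_0O'-1)$.
\end{proof}

\subsection{Approximately central partitions}

We now consider sequences of elements or matrices indexed by $n$, and suppress the index. We write $E\approx E'$ if $\|E-E'\|\to0$.

\begin{thm}\label{thm:rokhlin}
Let $m\geq2$. There is a sequence $a$ of self-adjoint elements of $J$ such that $a_\lambda=\lambda a\lambda^{-1}$ and $a_\Lambda=\sum_{\lambda\in\Lambda}a_\lambda$ satisfy the following.
\begin{enumerate}
\item $a^2\approx a$, and $aa_\lambda\approx0$ for $\lambda\neq1$.
\item $ga\approx ag$ for every $g\in\Pi$.
\item $x(1-a_\Lambda)\approx0$ for every $x\in J$.
\item $\limsup\|a\|\leq2/m$.
\end{enumerate}
\end{thm}

\begin{proof}
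Conjugate all the elements of Proposition~\ref{prop:b} so that they are supported in $001C\times C_m$. For $j=(i,\lambda)$ in $I=\{0,\dots,n\}\times\Lambda$, put $b_j=(\lambda t^i)b(\lambda t^i)^{-1}$. These elements have disjoint supports, so they commute. For $x\in\{0,1\}^I$ and $S\subset\{0,1\}^I$, put
\[
b_x=\prod_{x_j=1}b_j\prod_{x_j=0}(1-b_j),\qquad b_S=\sum_{x\in S}b_x .
\]
Let $\mu$ be the uniform probability measure on $\{0,1\}^I$. We claim that, as $\delta\to0$ with $n$ fixed,
\begin{gather}
\|b_Sb_{S'}-b_{S\cap S'}\|=o(1),\label{eq:b1}\\
\|b_S\|\leq2\mu(S)+o(1)\quad\text{if }0\notin S,\label{eq:b2}\\
\|(1-y)b_S\|\leq c\mu(S)+o(1),\label{eq:b3}
\end{gather}
where $c$ is absolute. The difference in \eqref{eq:b1} is a fixed polynomial in the $b_j$ lying in the ideal generated by the $b_j^2-b_j$, which proves the first estimate. For the others, $b$ and $1-b$ are within $2\delta$ of $v_pe_pw_p$ and $v_p(1-e_p)w_p$ in $\|\cdot\|_p$. So $b_x$ is within $o(1)$ of $ve_xw$. Here $v$ and $w$ are the products of the translates of $v_p$ and $w_p$, and $e_x$ is the corresponding product of translates of $e_p$ and $1-e_p$. The idempotent $e_x$ has trace $2^{-|I|}+o(1)$, and it is $p$-standard if $x\neq0$. Now apply \eqref{eq:standard} and \eqref{eq:product}, noting that $y$ commutes with $v$.

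Put $s_\lambda(x)=\sum_{i=0}^{n-1}x_{(i,\lambda)}$ and $S=\{x:s_1(x)>s_\lambda(x)\text{ for all }\lambda\neq1\}$. The $n$th term of $a$ is $b_S$, with $\delta$ so small that all errors $o(1)$ above are less than $1/n$. It lies in $J$ because $0\notin S$. We have $a_\lambda=b_{\lambda S}$ and the sets $\lambda S$ are disjoint, which gives (1) and (4).

Next, $tat^{-1}=b_{S'}$, where $S'$ is defined like $S$ but with sums over $1\leq i\leq n$. On $S\triangle S'$, and also on the complement of $\bigcup_\lambda\lambda S$, two of the independent binomial variables $s_\lambda$ differ by at most $2$. For fixed $m$ this has probability $O(n^{-1/2})$. By \eqref{eq:b2} and \eqref{eq:b3}, it follows that $tat^{-1}\approx a$ and $(1-y)(1-a_\Lambda)\approx0$. The element $a$ commutes exactly with $K$ and with $\cV(C\smallsetminus00C)$. These groups and $t$ generate $\Pi$, so (2) holds. Conjugating by $\Lambda$ gives (2) for every $a_\lambda$, and then (3) follows from Proposition~\ref{prop:Y}(2).
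\end{proof}

\section{Surgery on hyperbolic systems}\label{sec:surgery}

In this section we apply Theorem~\ref{thm:rokhlin} to intersection forms.

\subsection{Preliminaries}

A \emph{hermitian module} over a group ring is a module with a possibly degenerate hermitian form, with $\ip{xu,x'v}=u^*\ip{x,x'}v$. It is \emph{even} if every $\ip{x,x}$ has the form $u+u^*$. For rows $x,x'$ of elements, $\ip{x,x'}$ denotes the matrix of pairings, and $x$ is \emph{isotropic} if $\ip{x,x}=0$. A \emph{hyperbolic system of rank $r$} is a row $z=(z^+,z^-)$ of length $2r$ with
\[
\ip{z,z}=h=\begin{pmatrix}0&1_r\\1_r&0\end{pmatrix}.
\]

For a connected $8$-manifold $X$, let $I(X)$ be the kernel of $\pi_4X\to\pi_4BO$, with the equivariant intersection form over $\Z\pi_1X$. We recall some facts from \cite[Theorem 5.2]{Wall}. An immersed sphere $x$ satisfies $\ip{x,x}=\mu+\mu^*+\chi$, where $\mu$ is its self-intersection invariant and $\chi$ is its normal Euler number. On $I(X)$ the number $\chi$ is even, so $I(X)$ is even. By adding local double points we may make the identity coefficient of $\mu$ vanish. Then $\ip{x,x}=0$ forces $\mu=0$ and $\chi=0$, and the normal bundle is trivial. By the Whitney trick, every isotropic row in $I(X)$ is therefore represented by disjoint embeddings of $S^4\times D^4$.

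\begin{lemma}\label{lem:dual}
Let $X$ be closed, and let $x,x'$ be isotropic rows in $I(X)$ with $\ip{x,x'}=1$. Then surgery on any framed representatives of $x$ and surgery on any framed representatives of $x'$ give diffeomorphic manifolds.
\end{lemma}

\begin{proof}
Glue the two traces along $X$. The resulting cobordism has only $4$- and $5$-handles, and its boundary matrix over $\Z\pi_1X$ is the identity. Apply the $s$-cobordism theorem.
\end{proof}

A hyperbolic system $z$ thus determines a manifold $X_z$ up to diffeomorphism, and $X_z$ can be computed from either half of $z$. We say that a matrix has \emph{rank at most $c$} if it factors through a free module of rank $c$.

\begin{lemma}\label{lem:step}
Let $z,z'$ be hyperbolic systems of equal rank in $I(X)$ such that $\ip{z'^+,z^-}-1$ has rank at most $c$. If some hyperbolic system $f$ of rank $c$ is orthogonal to both, then $X_z\cong X_{z'}$.
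\end{lemma}

\begin{proof}
Write $\ip{z'^+,z^-}=1+v^*w$, where $v$ and $w$ have $c$ rows. The four rows
\[
z^+,\qquad z^--f^-w,\qquad z'^++f^+v,\qquad z'^-
\]
are isotropic, and any two consecutive ones pair to $1$. Apply Lemma~\ref{lem:dual} three times.
\end{proof}

A sequence of rows $z$ in a hermitian $R_m$-module is \emph{almost hyperbolic} if $\ip{z,z}\approx h$ and each diagonal entry of $\ip{z,z}$ has the form $u+u^*$ with $u\approx0$. An \emph{$N$-plane} is a pair of isotropic elements $f^+,f^-$ with $\ip{f^+,f^-}=N$. For $m=1$, this is a hyperbolic system of rank $1$.

\begin{lemma}\label{lem:correct}
Let $z$ be almost hyperbolic, and let $f_2,f_3$ be $N$-planes orthogonal to each other and to $z$. For large $n$, there are rows $v_p,w_p$ over $R_m$ such that $z+\sum_p(f_p^+v_p+f_p^-w_p)$ is a hyperbolic system.
\end{lemma}

\begin{proof}
We have $\ip{z,z}=h+E+E^*$ with $E$ upper triangular and $E\approx0$. By Lemma~\ref{lem:absorb}, we can write $-E=\sum_pv_p^*Nw_p$ for large $n$.
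\end{proof}

\subsection{Cancellation}

The important feature of the next theorem is that the number of spare planes does not depend on the rank of $z$.

\begin{thm}\label{thm:cancel}
Let $X$ be a closed connected $8$-manifold and $\cH$ a hermitian $\Z\Pi$-module. Suppose given a homomorphism $\Pi\to\pi_1X$ and a compatible form-preserving map $\cH\to I(X)$. Let $z,z'$ be hyperbolic systems of equal rank in $\cH$, and assume that
\begin{enumerate}
\item the reduction of $\ip{z'^+,z^-}-1$ modulo $J$ has rank at most $c$;
\item some hyperbolic system of rank $c+8$ in $\cH$ is orthogonal to $z$ and $z'$.
\end{enumerate}
Then $X_z\cong X_{z'}$.
\end{thm}

\begin{proof}
Let $r$ be the rank of $z$, and apply Theorem~\ref{thm:rokhlin} with some $m>4r$. For $0\leq j\leq m$, put
\[
b_j=\sum_{0\leq i<j}a_{\sigma^i},\qquad z_j=z(1-b_j)+z'b_j,
\]
and put $z_{m+1}=z'$. For $j\leq m$ we have
\[
\ip{z_j,z_j}=\big((1-b_j)^2+b_j^2\big)h+E+E^*,\qquad E=(1-b_j)\ip{z,z'}b_j\approx0 .
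\]
Since $h$ has zero diagonal, $z_j$ is almost hyperbolic. Using two of the planes in (2) and Lemma~\ref{lem:correct}, correct each $z_j$ to a hyperbolic system $\tilde z_j$, with $\tilde z_0=z$ and $\tilde z_{m+1}=z'$.

For $j<m$, the matrix
\[
\ip{z_{j+1}^+,z_j^-}-1=\big(\ip{z_j^+,z_j^-}-1\big)+a_{\sigma^j}\ip{z'^+-z^+,z_j^-}
\]
has norm at most $2r/m+o(1)<1/2$. By Lemma~\ref{lem:absorb}, applied over $R_1=\Z\Pi$, it has rank at most $2$. For the last step,
\[
\ip{z_{m+1}^+,z_m^-}-1=\big(\ip{z'^+,z^-}-1\big)(1-a_\Lambda).
\]
The first factor is a matrix of rank at most $c$ plus a matrix over $J$. By Theorem~\ref{thm:rokhlin}(3), the product has rank at most $c+2$ for large $n$. Passing from the $z_j$ to the $\tilde z_j$ changes each of these pairings by a matrix of rank at most $4$. Lemma~\ref{lem:step}, with the remaining $c+6$ planes, now gives $X_{\tilde z_j}\cong X_{\tilde z_{j+1}}$ for all $j$.
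\end{proof}

\subsection{Equivariant splitting}

For $u=\sum_\lambda u_\lambda\lambda\in R_m$ with $u_\lambda\in\Z\Pi$, let $[u]$ be the coefficient $u_1$. A hermitian $R_m$-module has an \emph{underlying} hermitian $\Z\Pi$-module, with form $[\ip{\cdot,\cdot}]$. If $z$ is a hyperbolic system of rank $r$ over $R_m$, then the elements $z_i\lambda$ form a hyperbolic system $\wh z$ of rank $mr$ in the underlying module.

\begin{thm}\label{thm:split}
Let $m\geq2$, and let $\cH$ be an even hermitian $R_m$-module. Suppose given
\begin{enumerate}
\item a row $\ell$ of length $2r$ with $\ip{\ell,\ell}\equiv h$ modulo $JR_m$;
\item a hyperbolic system $x$ of rank $mr$ in the underlying $\Z\Pi$-module;
\item two $N$-planes, orthogonal to each other and to $\ell$ and $x$.
\end{enumerate}
Then $\cH$ contains a hyperbolic system $z$ of rank $r$ which lies in the span of these elements and is congruent to $\ell$ modulo $\cH J$ and the span of the two $N$-planes.
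\end{thm}

\begin{proof}
Index $x$ so that $[\ip{x_{i,\lambda},x_{j,\nu}}]=\delta_{\lambda\nu}h_{ij}$, for $1\leq i,j\leq2r$ and $\lambda,\nu\in\Lambda$. With $a$ as in Theorem~\ref{thm:rokhlin}, put
\[
z_i=\sum_{\lambda\in\Lambda}x_{i,\lambda}\,a\lambda+\ell_i(1-a_\Lambda).
\]
Then $z\equiv\ell$ modulo $\cH J$. By Lemma~\ref{lem:correct}, it suffices to show that $z$ is almost hyperbolic.

For $g\in\Pi$ we have $a(g\lambda)a=aga_\lambda\lambda\approx gaa_\lambda\lambda$. Hence $aua\approx[u]a$ for every $u\in R_m$, and so
\[
\ip{x_{i,\lambda}a\lambda,\ x_{j,\nu}a\nu}\approx\delta_{\lambda\nu}h_{ij}\,\lambda^{-1}a\lambda .
\]
These terms sum to $h_{ij}a_\Lambda$. Up to $\approx$, the element $1-a_\Lambda$ is an idempotent which commutes with $R_m$ and annihilates both $a$ and $JR_m$. Thus the mixed terms are $\approx0$, and the $\ell$-terms contribute $h_{ij}(1-a_\Lambda)$. This proves $\ip{z,z}\approx h$.

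It remains to treat $\ip{z_i,z_i}$. The pairings between distinct summands of $z_i$ are $\approx0$ and occur in adjoint pairs. Write $\ip{x_{i,\lambda},x_{i,\lambda}}=u+u^*$. As $[u]+[u]^*=0$, we may replace $u$ by $u-[u]$, and then $aua\approx0$. Finally, write $\ip{\ell_i,\ell_i}=u+u^*$ and use $R_m=JR_m\oplus\Z[\ip t\times\Lambda]$. The second component of $u$ is skew-adjoint by (1), so we may discard it. Then $(1-a_\Lambda)u(1-a_\Lambda)\approx0$, as required.
\end{proof}

\section{Construction of the actions}\label{sec:actions}

In this section we first build $\Z/m$-manifolds $X_m$ which agree up to summands $S^4\times S^4$, and then remove the excess summands.

\subsection{The free part}

For $m\geq1$, let $\cY_m$ be the mapping torus of $\sigma_m$ on $\cY$. It is of finite type, it has fundamental group $\Pi\rtimes\ip s$, and it contains $F\times Y_T\times S^1$. Its $m$-fold cyclic cover in the $s$-direction is $\cY_1=\cY\times S^1$.

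Since $\omega_m$ is a product of commutators in $\wh T$, there is a surface $S_m$, the connected sum of $S^1\times[0,1]$ with some tori, and a map $S_m\to Y_T\times S^1$ which restricts to the loops $s$ and $\omega_ms$ on the two boundary circles. We take its second component to be the collapse onto the annulus followed by projection. Give the annulus its invariant framing and the tori bounding framings. Then $S_m$ is framed bordant to the annulus over $S^1$, relative to the boundary.

Perform framed surgery in the interior of $F\times S_m\to\cY_m$ to obtain a $4$-connected map
\[
W_m\to\cY_m
\]
(see \cite[Theorem 1.2]{Wall}). Put $\cK_m=\pi_5(\cY_m,W_m)$. Through the boundary map to $\pi_4W_m=I(W_m)$, this is an even hermitian module over $\Z[\Pi\rtimes\ip s]$. By the Hurewicz theorem,
\[
\cK_m/\cK_mJ=H_5(\cY_m,W_m;\Z[\Z^2]),\qquad\Z^2=\ip{t,s}.
\]
By \emph{stabilizing} $W_m$ we mean taking connected sums with $S^4\times S^4$, mapped trivially to $\cY_m$.

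\begin{lemma}\label{lem:kernel}
After stabilizing $W_m$, the module $\cK_m/\cK_mJ$ has a basis which is a hyperbolic system.
\end{lemma}

\begin{proof}
Let $\cY_m^+$ be the plus construction with respect to $\Pi_0$. Its fundamental group is $\Z^2$. By Proposition~\ref{prop:Y}(1), it is homotopy equivalent to $(F\times S^1)^+$, so it is a finite Poincar\'e complex of dimension $7$. Since $Y_T$ is acyclic, the map $F\times Y_T\times S^1\to\cY_m^+$ factors up to homotopy through $F\times S^1$.

Hence $W_m\to\cY_m^+\times[0,1]$ is a normal map of degree one which is a $\Z[\Z^2]$-homology equivalence on the boundary. Its only nonzero homology kernel is $\cK_m/\cK_mJ$, in the middle degree. In this situation the kernel is stably free, its form is nonsingular, and its class in $L_8^h(\Z[\Z^2])$ is invariant under normal bordism relative to the boundary \cite{Ran}. Our map is so bordant to the homology equivalence $F\times S^1\times[0,1]\to\cY_m^+\times[0,1]$. The class is therefore zero, which means that the form is stably hyperbolic.
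\end{proof}

Let $r_m$ be the rank of this hyperbolic system, and let $\wh W_m\to\cY_1$ be the $m$-fold cyclic cover of $W_m\to\cY_m$. Since $\omega_m^m=\omega$, a homotopy in a collar identifies the boundary of $\wh W_m$ with that of $W_1$, together with its framing and its map to $\cY_1$.

\begin{lemma}\label{lem:stable}
Fix $W_1$. For each $m\geq2$, after stabilizing $W_m$ further, there is a diffeomorphism
\[
\wh W_m\cong W_1\,\#\,(mr_m-r_1)(S^4\times S^4)
\]
which is the identity on the boundary and commutes up to homotopy with the maps to $\cY_1$.
\end{lemma}

\begin{proof}
The cover $\wh S_m$ and the surface $S_1$ are framed bordant over $S^1$ relative to the boundary, since both are bordant to the annulus. As $Y_T$ is acyclic, $\Omega_2^{\mathrm{fr}}(Y_T\times S^1)\cong\Omega_2^{\mathrm{fr}}(S^1)$, so they are also bordant over $Y_T\times S^1$. Thus $\wh W_m$ and $W_1$ are framed bordant over $\cY_1$ relative to the boundary, and both maps to $\cY_1$ are $4$-connected. By Kreck's theorem \cite[Theorem 2]{Kre}, two such manifolds become diffeomorphic over $\cY_1$, relative to the boundary, after stabilization. Each stabilization of $W_m$ stabilizes $\wh W_m$ exactly $m$ times, so we can supply as many as are needed. Comparing the ranks of the homology kernels gives the number of summands.
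\end{proof}

To choose $W_1$, we use surjective stability for unitary groups over a commutative noetherian ring of finite dimension \cite{Vas}, \cite{MKV}, in the following form. There is $r_*$ such that, for $r\geq r_*$, every isometry of the hyperbolic form of rank $r$ over $\Z[t^{\pm1}]$ is a product of \emph{elementary} matrices
\[
\begin{pmatrix}1&B\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\B&1\end{pmatrix}\qquad(B^*=-B)
\]
followed by one isometry supported on the first $r_*$ planes. We fix $W_1$ once and for all, with $r_1\geq r_*$.

\subsection{The fixed part}

Let the circle act on $\CC P^4$ by scaling one homogeneous coordinate. The fixed set is a hyperplane and a point. Let it act diagonally on $S^4\times S^4$, where $S^4$ is the unit sphere in $\CC^2\oplus\R$; this action has four fixed points. Both actions are semifree, and the tangent representations at all isolated fixed points are isomorphic. Form the equivariant connected sum $Z=\CC P^4\,\#\,(S^4\times S^4)$ at two of these points.

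Now rotate the first factor of $D^2\times F$. Form the equivariant connected sum
\[
U=(D^2\times F)\,\#\,(2r_1+10)Z
\]
at points of $\{0\}\times F$ and of the fixed hyperplanes, orienting the summands as needed. Put
\[
X_m=U\cup\wh W_m\cup(D^2\times F),
\]
where $U$ is attached to the boundary component corresponding to the loop $s$. The deck group $\Lambda\cong\Z/m$ of $\wh W_m$ rotates both boundary components. So it acts smoothly and semifreely on $X_m$, preserving the orientation. By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:Xm}
X_m\cong X_1\,\#\,(mr_m-r_1)(S^4\times S^4).
\end{equation}
Let $M$ be obtained from $X_1$ by deleting $r_1$ of the summands $S^4\times S^4$ of $U$.

\begin{prop}\label{prop:volume}
We have $\|M\|>0$.
\end{prop}

\begin{proof}
Use Proposition~\ref{prop:class} to form $W_1\to\cY\times S^1\to\cY\to B\cG$. Since $\theta(\omega)=1$, this extends over both copies of $D^2\times F$. It then extends to $M$ by collapsing the simply connected summands. Let $\bar S$ be $S_1$ with its boundary circles capped off. The resulting map is bordant to
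\[
F\times\bar S\to B(\pi_1F\times T)\to B\cG .
\]
The surface $S_1$ expresses $\omega$ as a product of commutators in $\wh T$, so $\bar S$ represents $\pm\omega$ in $H_2(T)$. Therefore the bounded class $\kappa$ takes the value $\pm\frac12\vol([F_0])\,\eu(\omega)\neq0$ on $[M]$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
The closed $8$-manifold $M$ has positive simplicial volume. For every $m\geq2$, it admits a smooth effective action of $\Z/m$ which is semifree and preserves the orientation.
\end{thm}

\begin{proof}
The first claim is Proposition~\ref{prop:volume}. Fix $m\geq2$, and let $X^\circ\subset X_m$ be the complement of the fixed set.

We first describe a hermitian module mapping to $I(X^\circ/\Lambda)$. The inclusion $W_m\subset X^\circ/\Lambda$ induces a homomorphism $\Pi\rtimes\ip s\to\pi_1(X^\circ/\Lambda)$. The loop $s^m$ comes from a free circle orbit in $U$. It can be moved through such orbits into a small $7$-sphere about an isolated fixed point, so it is null-homotopic. The homomorphism therefore factors through $\Pi\rtimes\Lambda$.

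In each summand $S^4\times S^4$ of $U$, the complement of the fixed points is simply connected. Its group $\pi_4$ is $\Z^2$, with the hyperbolic form and the trivial $\Lambda$-action. The standard basis thus gives an $N$-plane in $I(X^\circ/\Lambda)$, where we use a base path in the free part of $U/\Lambda$. Put $\cH_m=\cK_m/\cK_m(s^m-1)$. Let $\cH$ be the orthogonal sum of $\cH_m$ and $2r_1+10$ free $R_m$-modules, each with an $N$-plane as basis. This is an even hermitian $R_m$-module with a form-preserving map to $I(X^\circ/\Lambda)$. Its underlying $\Z\Pi$-module has a form-preserving map to $I(X_m)$, and in that module each $N$-plane is a hyperbolic system of rank $1$.

We next split off the excess summands equivariantly. By Lemma~\ref{lem:kernel}, some row $\ell_m$ in $\cH_m$ reduces to a hyperbolic basis of $\cH_m/\cH_mJ$, of rank $r_m$. Choose $\ell_1$ in $\cH_1$ likewise. By Lemma~\ref{lem:stable}, the underlying module of $\cH_m$ is the orthogonal sum of $\cH_1$ and the span of a hyperbolic system $x'$ of rank $mr_m-r_1$. Let $x$ consist of $r_1$ of the $N$-planes followed by $x'$. This is a hyperbolic system of rank $mr_m$ in the underlying module of $\cH$, and \eqref{eq:Xm} gives
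\[
(X_m)_x\cong M .
\]
Apply Theorem~\ref{thm:split} to $\ell_m$, $x$ and two further $N$-planes. We obtain a hyperbolic system $z$ of rank $r_m$ over $R_m$. Represent $z^+$ by disjoint framed spheres in $X^\circ/\Lambda$, and perform surgery on their preimages in $X_m$. The result is $(X_m)_{\wh z}$, and it carries a smooth effective semifree action of $\Lambda$ which preserves the orientation.

It remains to identify this manifold. The images of $\wh z$ and of $(\ell_1,x')$ under the projection $\cH\to\cH_m/\cH_mJ$ are two hyperbolic bases over $\Z[t^{\pm1}]$. Multiply $\wh z$ by elementary matrices over $\Z[t^{\pm1}]\subset\Z\Pi$ so that these images agree outside the first $r_1$ planes. This is possible because $r_1\geq r_*$. Each elementary matrix fixes one half of the system, so $(X_m)_{\wh z}$ does not change. Now $\ip{\wh z^{\,+},x^-}-1$ vanishes modulo $J$ outside its first $r_1$ columns. The $r_1+8$ unused $N$-planes are orthogonal to both $\wh z$ and $x$. Theorem~\ref{thm:cancel} therefore gives
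\[
(X_m)_{\wh z}\cong(X_m)_x\cong M.\qedhere
\]
\end{proof}

\begin{remark}
Our actions have fixed points, and the proof uses them to supply the $N$-planes. We do not know whether a closed manifold with positive simplicial volume can admit free actions of unbounded order, and we do not treat dimensions $4$ to $7$ or $9$. The manifold $M$ is not aspherical, so it does not bear on the conjecture of Farb--Weinberger.
\end{remark}

\begin{thebibliography}{FMWZ13}

\bibitem[BDM83]{BDM} G.~Baumslag, E.~Dyer and C.~F.~Miller III, \emph{On the integral homology of finitely presented groups}, Topology 22 (1983).

\bibitem[BHM22]{BHM} J.~Belk, J.~Hyde and F.~Matucci, \emph{Embedding $\Q$ into a finitely presented group}, Bull. Amer. Math. Soc. 59 (2022).

\bibitem[Bri04]{Brin} M.~G.~Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata 108 (2004).

\bibitem[CWY13]{CWY} S.~Cappell, S.~Weinberger and M.~Yan, \emph{Closed aspherical manifolds with center}, J. Topol. 6 (2013).

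\bibitem[Con75]{Con} A.~Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975).

\bibitem[DS24]{DS} J.~Daura Serrano, \emph{Actions of large finite groups on aspherical manifolds}, arXiv:2407.13602.

\bibitem[FW08]{FW} B.~Farb and S.~Weinberger, \emph{Isometries, rigidity and universal covers}, Ann. of Math. 168 (2008).

\bibitem[FMWZ13]{FMWZ} M.~Fluch, M.~Marschler, S.~Witzel and M.~Zaremsky, \emph{The Brin--Thompson groups $sV$ are of type $F_\infty$}, Pacific J. Math. 266 (2013).

\bibitem[GS87]{GS} \'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. 62 (1987).

\bibitem[Gro82]{Gro} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).

\bibitem[HV78]{HV} J.-C.~Hausmann and P.~Vogel, \emph{The plus construction and lifting maps from high dimensional manifolds}, Proc. Sympos. Pure Math. 32 (1978).

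\bibitem[HL21]{HL} N.~Heuer and C.~L\"oh, \emph{The spectrum of simplicial volume}, Invent. Math. 223 (2021).

\bibitem[Hig61]{Hig} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961).

\bibitem[Izu04]{Izu} M.~Izumi, \emph{Finite group actions on $C^*$-algebras with the Rohlin property, I}, Duke Math. J. 122 (2004).

\bibitem[Jol97]{Jol} P.~Jolissaint, \emph{Moyennabilit\'e int\'erieure du groupe $F$ de Thompson}, C. R. Acad. Sci. Paris 325 (1997).

\bibitem[Kre99]{Kre} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

\bibitem[Li25]{Li} X.~Li, \emph{Ample groupoids, topological full groups, algebraic K-theory spectra and infinite loop spaces}, Forum Math. Pi 13 (2025).

\bibitem[vL14]{vL} W.~van Limbeek, \emph{Symmetry gaps in Riemannian geometry and minimal orbifolds}, arXiv:1405.2291.

\bibitem[MKV88]{MKV} B.~Magurn, W.~van der Kallen and L.~Vaserstein, \emph{Absolute stable rank and Witt cancellation for noncommutative rings}, Invent. Math. 91 (1988).

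\bibitem[Mil92]{Mil} C.~F.~Miller III, \emph{Decision problems for groups: survey and reflections}, in Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992.

\bibitem[MS06]{MS} N.~Monod and Y.~Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. 164 (2006).

\bibitem[Mun21]{Mun1} I.~Mundet i Riera, \emph{Discrete degree of symmetry of manifolds}, arXiv:2112.05599.

\bibitem[Mun23]{Mun2} I.~Mundet i Riera, \emph{Actions of large finite groups on manifolds}, arXiv:2303.07784.

\bibitem[PW25]{PW} M.~Palmer and X.~Wu, \emph{Embedding groups into acyclic groups}, arXiv:2510.16879.

\bibitem[Ran80]{Ran} A.~Ranicki, \emph{The algebraic theory of surgery I, II}, Proc. London Math. Soc. 40 (1980).

\bibitem[Vas70]{Vas} L.~N.~Vaserstein, \emph{Stabilization of unitary and orthogonal groups over a ring with involution}, Mat. Sb. 81 (1970).

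\bibitem[Wal99]{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\bibitem[Yan82]{Yano} K.~Yano, \emph{Gromov invariant and $S^1$-actions}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982).

\end{thebibliography}

\end{document}
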